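\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\Nmu}{N_\mu}
\newcommand{\Lhad}{\Lambda_{\rm had}}
\newcommand{\Ehad}{E_{\rm had}/E_0}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\title{Bounding the hadronic energy and the neutral pion spectrum\\ of ultra-high energy proton-air interactions\\ without shower simulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Muon-poor air showers carry information on the first proton-air interaction. So far it has been extracted with calibrations taken from a few event generators, whose validity for other hadronic physics is unknown.
We replace these calibrations by inequalities. Given a limit on the fluctuations of a single sub-shower, we prove that the muon number distribution lies, at every threshold, between that of a first-interaction variable and an explicit smearing of it. Both bounds are attained.
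Under a further condition on the leading particle, the limiting logarithmic slopes of the muon and hadronic energy tails obey $\Lambda_\mu=\beta\Lhad$, where $\beta$ is the Heitler-Matthews exponent. We bound the error made in a finite fit range, and a solvable cascade shows that the condition cannot be dropped.
For neutral pions, we prove that the muon distribution alone admits no universal calibration, and we derive a sharp upper limit on their absolute forward yield that holds in a mixed composition.
\end{abstract}

\section{Introduction}

A cosmic-ray proton of $10^{19}\,$eV strikes the atmosphere at ten times the center-of-mass energy of the LHC. Only the resulting air shower is observed, so any statement about that collision requires control over all the later ones. The number of muons, $\Nmu$, is well suited to this task. Its fluctuations have been measured~\cite{AugerFluct}, and they are driven mostly by the first interaction~\cite{PLB18}.

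Cazon, Concei\c{c}\~ao, Martins and Riehn~\cite{ICRC} found in simulations that the slope $\Lambda_\mu$ of the low-$\Nmu$ tail follows the slope $\Lhad$ of the distribution of the hadronic energy fraction $\Ehad$, in a similar way for three generators. They also found a model-dependent link to the $\pi^0$ spectrum, and suggested that a better choice of energy range might improve it. In a later study, the conversion curves of the generators differed by up to about 19\% for the hadronic variable and 35\% for the pion slope~\cite{PRD21}. The analysis was then resolved in shower depth~\cite{PLB24}. Its most advanced form~\cite{Letter26} folds the first interaction with a response averaged over three generators, and estimates the uncertainty from the biases seen in five. In all these works, as in the recent interpretation of shower-depth data~\cite{Auger26}, universality is observed among existing models. Nothing bounds the error if Nature differs from all of them, which is the case the measurement is meant to detect.

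Here we derive such bounds and identify a condition under which the calibration is universal. The tools are classical: convex ordering~\cite{SS}, the majorization argument of Marshall and Proschan~\cite{MP}, and Bennett's inequality~\cite{Bennett}. The closest mathematical results concern exactly self-similar cascades, $Z=\sum_iA_iZ_i$ with the $Z_i$ independent copies of $Z>0$. If there are always at least two terms, $\av{A_1^{-a}}<\infty$ implies $\av{Z^{-q}}<\infty$ for $q<a$, whereas events with a single term can change the critical exponent~\cite{Liu,MeiLiu}. For that special case, our equality of limiting slopes is essentially contained in those works. The bounds below hold at finite thresholds, have explicit constants, and allow the sub-showers to depend on energy and particle type. No simulation is used, and our numerical examples are evaluations of closed formulas.

Section~\ref{sec:2} proves the bounds on the muon distribution. Section~\ref{sec:3} applies them to its low tail, first to the hadronic energy (section~\ref{sec:3.1}) and then to neutral pions (section~\ref{sec:3.2}). Section~\ref{sec:4} collects the results and their limitations.

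\section{Shower-to-shower bounds on the muon content}
\label{sec:2}

Consider proton showers of fixed energy $E_0$ and zenith angle, and let $R=\Nmu/\av{\Nmu}$. Let $F$ denote the outcome of the first interaction, that is, its depth and its secondaries. Each muon descends from one secondary, so
\begin{equation}
R=\sum_i T_iW_i,\qquad W_i\ge0,\qquad \av{W_i\,|\,F}=1 .
\end{equation}
Here $T_i>0$ is the mean yield of secondary $i$ in units of $\av{\Nmu}$, and $W_i$ is the relative fluctuation of its sub-shower. We describe the interaction by the total mean yield and the leading share,
\begin{equation}
\alpha=\sum_iT_i=\av{R\,|\,F},\qquad \epsilon=\max_i T_i/\alpha .
\end{equation}
To translate $\alpha$ into energy fractions $x_i=E_i/E_0$, we use the mean-yield law~\cite{Matthews,PLB18}: $T_i=x_i^\beta$ with $\beta\simeq0.93$ for the $m\ge1$ hadronic secondaries, and $T_i=\delta x_i$ for the electromagnetic (e.m.) ones. With $z=\Ehad$,
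\begin{equation}
\alpha=\alpha_1+\delta(1-z),\qquad \alpha_1=\sum_{i=1}^m x_i^\beta,\qquad z^\beta\le\alpha_1\le m^{1-\beta}z^\beta .
\label{eq:yield}
\end{equation}
The inequalities follow from the concavity of $x^\beta$. The variable $\alpha_1$ was introduced in~\cite{PLB18}. The coefficient $\delta$ describes photoproduction and is of the size of the offset $0.16$ found there. Theorem~\ref{th:main} below does not depend on this law.

To compare low tails, define for any $X\ge0$ the integrated cumulative distribution
\begin{equation}
S_X(t)=\av{(t-X)_+}=\int_0^tP(X\le u)\,du .
\end{equation}
We write $X\preceq X'$ if $S_X(t)\le S_{X'}(t)$ for all $t$. Let $\mathcal C$ be the set of non-negative, non-increasing convex functions. Any $\phi\in\mathcal C$ has the form $\phi(r)=\phi(\infty)+\int(t-r)_+\,\phi''(dt)$ with $\phi''\ge0$. Hence $X\preceq X'$ is equivalent to $\av{\phi(X)}\le\av{\phi(X')}$ for all $\phi\in\mathcal C$. Since $r\mapsto\phi(c+c'r)$ is in $\mathcal C$ for $c,c'\ge0$, the relation is preserved when an independent non-negative variable is added to both sides or multiplies both.

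We use three hypotheses.
\begin{description}
\item[H1 (branching).] Given $F$, the sub-showers are independent.
\item[H2 (reference shower).] There is a variable $W\ge0$ such that, given $F$, every $W_i\preceq W$.
\item[H3 (leading share).] There is a variable $U\in(0,1]$ such that $P(\epsilon>u\,|\,\alpha)\le P(U>u)$ for all $u$ and $\alpha$.
\end{description}

H1 underlies every shower simulation. In H2, the natural choice is $W=R$. It states that no sub-shower fluctuates more than a complete proton shower, and it makes the reference a measurable distribution. If pion or photon sub-showers are broader, one takes a broader $W$, for instance $R$ times a log-normal factor.

H3 is a one-sided limit, and it allows $\epsilon$ and $\alpha$ to be correlated. Our default is $U$ uniform on $[\frac12,1]$, which we call the \emph{two-body envelope}. It requires only $P(\epsilon>1-u\,|\,\alpha)\le2u$. The leading particle may then supply more than half of the mean yield in every event, and more than 90\% of it in one event out of five.

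Diffraction produces a peak at $\epsilon\simeq\alpha\simeq1$, which would violate this envelope. When using H3, one may therefore let $F$ be the state reached once the leading nucleon has lost more than a fraction $\Delta$ of $E_0$, say $\Delta=0.1$. The products of any preceding quasi-elastic collisions are then counted among the secondaries. The proofs are the same for every $\Delta$, and $\Delta=0$ denotes the literal first collision.

The smearing kernel is built from independent copies $V_1,V_2,\dots$ of $W$, which are also independent of the shower:
\begin{equation}
\Omega_u=u\,(V_1+\dots+V_k)+(1-ku)\,V_{k+1},\qquad k=\lfloor1/u\rfloor .
\end{equation}
We set $\Omega=\Omega_U$, with $U$ drawn independently of everything else. For the two-body envelope and $W=R$, $\Omega$ is a randomly weighted mean of two proton showers.

\begin{theorem}\label{th:main}
Under H1 and H2,
\begin{equation}
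\alpha\;\preceq\;R\;\preceq\;\alpha\,\Omega_\epsilon .
\label{eq:mainA}
\end{equation}
If H3 also holds, then
\begin{equation}
\alpha\;\preceq\;R\;\preceq\;\alpha\,\Omega\;\preceq\;R\,\Omega .
\label{eq:mainB}
\end{equation}
For $\av W=1$, neither bound on $R$ can be improved under these hypotheses.
\end{theorem}

\begin{proof}
Fix $\phi\in\mathcal C$. Jensen's inequality gives $\av{\phi(R)\,|\,F}\ge\phi(\alpha)$. Therefore $\alpha\preceq R$, and so $\alpha\Omega\preceq R\Omega$.

For the upper bound, fix $F$. By H1 and H2, replacing the $W_i$ by the $V_i$ one at a time cannot decrease the mean of $\phi$. With $p_i=T_i/\alpha$,
\[
\av{\phi(R)\,|\,F}\le g(p),\qquad g(p)=\Big\langle\phi\Big(\alpha\sum_ip_iV_i\Big)\Big\rangle_V .
\]
The function $g$ is convex and symmetric in the $p_i$. After padding with zeros, $p$ belongs to the polytope $\{0\le p_i\le u,\ \sum p_i=1\}$ with $u=\epsilon$. A vertex of this polytope has at most one coordinate strictly between $0$ and $u$, since two such coordinates could be shifted in opposite directions. The vertices are thus the permutations of $(u,\dots,u,1-ku,0,\dots,0)$. A convex function is largest at a vertex, so
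\[
\av{\phi(R)\,|\,F}\le\Phi(\alpha,\epsilon),\qquad \Phi(y,u)=\av{\phi(y\,\Omega_u)} .
\]
Averaging over $F$ proves~\eqref{eq:mainA}.

The polytope grows with $u$, so $\Phi(y,u)$ is non-decreasing in $u$. In other words,
\begin{equation}
\Omega_u\preceq\Omega_{u'}\qquad\text{for }u\le u' .
\label{eq:mono}
\end{equation}
H3 then gives $\av{\Phi(\alpha,\epsilon)\,|\,\alpha}\le\av{\Phi(\alpha,U)\,|\,\alpha}$, which proves~\eqref{eq:mainB}.

The lower bound on $R$ is an equality when the sub-showers do not fluctuate. The upper bounds are equalities when the sub-showers are copies of $W$, the shares $p$ form a vertex, and $\epsilon$ is distributed as $U$ independently of $\alpha$.
\end{proof}

In~\cite{PLB18}, the muon number is factorized into a first-interaction variable and a simulated factor, and the correlation between the two is neglected. Theorem~\ref{th:main} turns that approximation into a pair of inequalities that allow for the correlation. It also provides a test of a generator that needs single collisions only: its distribution of $(\alpha,\epsilon)$ must satisfy~\eqref{eq:mainA} at every threshold.

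\section{Reaching the first interaction through the low-$\Nmu$ tail}
\label{sec:3}

Negative moments give most weight to the low tail. Taking $\phi(r)=r^{-q}$ in~\eqref{eq:mainB}, we find for every $q>0$ with $C_q<\infty$
\begin{equation}
\frac{\av{R^{-q}}}{C_q}\;\le\;\av{\alpha^{-q}}\;\le\;\av{R^{-q}},\qquad C_q=\av{\Omega^{-q}} .
\label{eq:moments}
\end{equation}
For the two-body envelope, $\Omega=UV_1+(1-U)V_2$, and by symmetry $U$ may be taken uniform on $[0,1]$. For integer $q\ge2$,
\[
\int_0^1\frac{du}{[uV_1+(1-u)V_2]^{q}}=\frac{V_2^{1-q}-V_1^{1-q}}{(q-1)(V_1-V_2)}=\frac1{q-1}\sum_{k=1}^{q-1}V_1^{-k}V_2^{-(q-k)} ,
\]
and hence
\begin{equation}
C_q=\frac1{q-1}\sum_{k=1}^{q-1}\av{W^{-k}}\av{W^{-(q-k)}} .
\label{eq:Cq}
\end{equation}
With $W=R$, both ends of~\eqref{eq:moments} are moments of the muon distribution. For example, $\av{\alpha^{-2}}$ lies between $\av{R^{-2}}/\av{R^{-1}}^2$ and $\av{R^{-2}}$. The absolute muon scale does not enter.

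We define the limiting slope of a variable $X$ by
\begin{equation}
1/\Lambda[X]=\sup\{q\ge0:\av{X^{-q}}<\infty\} .
\end{equation}
If the distribution of $\ln X$ has a tail proportional to $\exp(\ln X/\Lambda)$, then $\Lambda[X]=\Lambda$. We put $\Lambda_\mu=\Lambda[R]$, $\Lambda_\alpha=\Lambda[\alpha]$ and $\Lhad=\Lambda[z]$. For $\Nmu$, this is the functional form fitted in~\cite{PRD21,PLB24}. The first-interaction variables were fitted in~\cite{PRD21} on a linear scale. We use the logarithmic scale throughout, because on it the calibration is exact.

\subsection{Calibration of the $\Ehad$ tail}
\label{sec:3.1}

We first establish the calibration in the limit, and then in a finite fit range. After that we examine the role of H3, and finally that of heavier primaries and of the detector.

\begin{corollary}\label{cor:slope}
Assume H1--H3, with $P(U>1-u)\le c\,u^\gamma$ for some $c,\gamma>0$. Let $w=1/\Lambda[W]$ and suppose that
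\begin{equation}
1/\Lambda_\mu<w+\min(w,\gamma) .
\label{eq:cond}
\end{equation}
Then $\Lambda_\mu=\Lambda_\alpha$. If the mean-yield law holds with $\delta=0$, then
\begin{equation}
\Lambda_\mu=\beta\,\Lhad .
\label{eq:calib}
\end{equation}
\end{corollary}

\begin{proof}
By~\eqref{eq:mono}, replacing $U$ by $\max(U,\frac12)$ can only increase $C_q$. After this replacement, $\Omega$ is at least $V_1/2$ and at least $(1-U)V_2$. For $q=q_1+q_2$ with $q_1,q_2\ge0$, it follows that
\[
C_q\le2^{q_1}\av{W^{-q_1}}\av{W^{-q_2}}\av{(1-U)^{-q_2}} .
\]
This is finite if $q_1<w$ and $q_2<\min(w,\gamma)$. By~\eqref{eq:moments}, $\av{R^{-q}}$ and $\av{\alpha^{-q}}$ are thus both finite or both infinite for every $q<w+\min(w,\gamma)$. By~\eqref{eq:cond}, this range extends beyond $1/\Lambda_\mu$, so $\Lambda_\alpha=\Lambda_\mu$. Finally, the available energy limits $m$. Equation~\eqref{eq:yield} then confines $\alpha/z^\beta$ between two positive constants, which gives $\Lambda_\alpha=\beta\Lhad$.
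\end{proof}

For $0<\Lambda_\mu<\infty$, condition~\eqref{eq:cond} is automatic if $W$ is $R$, or $R$ times a log-normal factor of any width. It also tolerates sub-showers with a flatter tail than that of the proton shower. For $\Lambda_\mu=0.2$ and the two-body envelope, any $\Lambda[W]<0.25$ is allowed.

The slope does not depend on the cut $\Delta$ if nucleon collisions have the same scaled final states between $(1-\Delta)E_0$ and $E_0$. To see this, let $H$ be the cumulative distribution of $\alpha$ in one collision, and $\bar k$ the mean number of collisions included in $F$. A first collision with $\alpha<(1-\Delta)^\beta$ always ends the stage, and the last collision contributes at least $(1-\Delta)^\beta$ times its own $\alpha$. For small $y$, $P(\alpha\le y)$ therefore lies between $H(y)$ and $\bar kH(y/(1-\Delta)^\beta)$.

In real showers, photoproduction ends the exponential tail near $R=\delta$, so~\eqref{eq:calib} is an idealization. The next statement holds for any $\delta$. For a fit range $t_1<t_2$ with $S_\alpha(t_1)>0$, define the inverse slope $a_X$ by
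\begin{equation}
S_X(t_2)/S_X(t_1)=(t_2/t_1)^{1+a_X} .
\end{equation}
If the tail of $\ln X$ is exponential up to $\ln t_2$, then $a_X=1/\Lambda[X]$. Let $S_{\rm fit}(t)\propto t^{1+a_\alpha}$ agree with $S_\alpha$ at $t_1$ and $t_2$, and put $K=\sup_tS_\alpha(t)/S_{\rm fit}(t)$. Thus $K=1$ when $S_\alpha$ nowhere exceeds the extrapolated fit.

\begin{corollary}\label{cor:window}
Under H1--H3,
\begin{equation}
|a_R-a_\alpha|\le\frac{\ln(K\,C_{a_\alpha})}{\ln(t_2/t_1)},
\qquad
|a_R-a_{\alpha\Omega}|\le\frac{\max_{j=1,2}\ln[S_{R\Omega}(t_j)/S_R(t_j)]}{\ln(t_2/t_1)} .
\label{eq:window}
\end{equation}
\end{corollary}

\begin{proof}
For $j=1,2$, eq.~\eqref{eq:mainB} gives
\[
S_\alpha(t_j)\le S_R(t_j)\le\av{\Omega\,S_\alpha(t_j/\Omega)}\le K\av{\Omega\,S_{\rm fit}(t_j/\Omega)}=K\,C_{a_\alpha}S_\alpha(t_j) .
\]
So $\ln(S_R/S_\alpha)$ lies in $[0,\ln(KC_{a_\alpha})]$ at both ends of the range. The difference of its two values is $(a_R-a_\alpha)\ln(t_2/t_1)$. The second bound follows in the same way from $S_R\le S_{\alpha\Omega}\le S_{R\Omega}$.
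\end{proof}

The second bound concerns the first interaction smeared with the known kernel $\Omega$. It assumes nothing about the shape of the tail, and for $W=R$ its right-hand side is fixed by the muon distribution and the envelope.

As an illustration, take $P(W\le t)=(t/1.2)^5$ for $t\le1.2$. This reference has unit mean and standard deviation $0.17$, at the upper end of the values reported for proton showers~\cite{PLB18}. Its moments are $\av{W^{-k}}=1.2^{-k}\,5/(5-k)$, and~\eqref{eq:Cq} gives $C_5=2.09$. For $a_\alpha=5$, $K=1$ and the range $0.3<R<0.75$, the two inverse slopes differ by at most about 16\%. If instead $U$ is uniform on $[0,1]$, we use~\eqref{eq:mono} for $U<\frac12$ together with
\[
\av{\Omega_{1/2}^{-5}}=\frac{320}{1.2^5}\int_0^{1/2}\frac{y^4\,dy}{1-y}=1.40 .
\]
This gives $C_5\le1.75$ and a limit of about 12\%. These are worst cases over every cascade that satisfies the hypotheses.

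Some condition on the leading particle is indispensable, as the following example shows.

\begin{proposition}\label{prop:counter}
Fix $\Lambda>0$. For every $p\in[0,1)$ there is an energy-conserving cascade that obeys H1, H2 with $W=R$, and the mean-yield law, and for which
\[
P(R\le t)=\Big(\frac t{1+\Lambda}\Big)^{1/\Lambda}\quad(t\le1+\Lambda),\qquad \beta\Lhad=(1-p)\,\Lambda .
\]
\end{proposition}

\begin{proof}
Take $\delta=\Delta=0$, $a=1/\Lambda$ and $b=a/(1-p)$. In each collision of the proton, one $\pi^0$ takes a fraction $1-z$ of its energy, where $-\beta\ln z$ is exponential with rate $b$. Then $\beta\Lhad=1/b$. With probability $p$, the proton keeps the remaining energy. Otherwise this energy is shared among hadrons whose sub-showers do not fluctuate, in fixed proportions $y_i$ with $\sum y_i^\beta=1+\Lambda$.

The muon number in units of the mean-yield law is $R=(1+\Lambda)\prod_jz_j^\beta$, with a geometric number of factors. For $q<a$,
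\[
\av{\Big(\frac R{1+\Lambda}\Big)^{-q}}=\sum_{k\ge1}(1-p)\,p^{k-1}\Big(\frac b{b-q}\Big)^k=\frac a{a-q} .
\]
These moments identify the stated distribution. Setting $q=-1$ gives $\av R=1$, so the proton itself obeys the mean-yield law. Each $W_i$ is either $1$ or a copy of $R$, so H2 holds.
\end{proof}

The entire muon distribution is the same for all $p$, while $\Lhad$ takes every value in $(0,\Lambda_\mu/\beta]$. Several moderate energy losses of a leading particle imitate one large loss. The common curve of~\cite{ICRC} therefore does not follow from cascade dynamics alone.

If H3 is not assumed, a precise statement remains for the first few collisions taken together. Follow the cascade until every particle has a mean yield $T_i\le\tau$, and call the sum of these yields $\alpha_\tau$.

\begin{proposition}\label{prop:stage}
If the remaining sub-showers are independent and have relative variance at most $v$, then for all $\lambda>0$
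\begin{equation}
\av{e^{-\lambda\alpha_\tau}}\le\av{e^{-\lambda R}}\le\av{e^{-(1-\eta)\lambda\alpha_\tau}},\qquad \eta=v\,\frac{e^{\lambda\tau}-1-\lambda\tau}{\lambda\tau} .
\end{equation}
\end{proposition}

\begin{proof}
The first inequality is Jensen's. For the second we follow~\cite{Bennett}. The function $(e^y-1-y)/y^2$ is increasing, and $u(1-W_i)\le u$ for $u>0$. Hence
\[
e^{u(1-W_i)}\le1+u(1-W_i)+(1-W_i)^2(e^u-1-u) ,
\]
and so $\av{e^{-uW_i}}\le\exp[-u+v(e^u-1-u)]$. For $u=\lambda T_i\le\lambda\tau$, the exponent is at most $-(1-\eta)\lambda T_i$. It remains to multiply over $i$ and average.
\end{proof}

For $E_0=10^{19}\,$eV and $\tau=0.1$, the variable $\alpha_\tau$ involves only projectiles with $\sqrt s\gtrsim40\,$TeV. With $v=0.2^2$ and $\lambda\le10$, its Laplace transform equals that of the muon number up to a rescaling of $\lambda$ by less than 3\%.

We now turn to a realistic sample, with a proton fraction $f_p$ and arbitrary abundances of nuclei with $A\ge4$. Let the reconstructed muon number, in units of the proton mean, be $\hat R=R\,\xi$, where $\xi>0$ is an independent resolution factor of unit mean. In the superposition model, a nucleus is a state with $\alpha=A^{1-\beta}$ and $\epsilon=1/A$. If its nucleon sub-showers obey H2, eqs.~\eqref{eq:mainA} and~\eqref{eq:mono} give $R_A\preceq B$ with $B=4^{1-\beta}\Omega_{1/4}$. Therefore
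\begin{equation}
f_p\,S_{\alpha\xi}(t)\;\le\;S_{\hat R}(t)\;\le\;f_p\,S_{\alpha\Omega\xi}(t)+(1-f_p)\,S_{B\xi}(t) .
\end{equation}
The inequality of arithmetic and geometric means gives $\av{B^{-q}}\le\av{W^{-q/4}}^4$, which is finite for $q<4w$. Under~\eqref{eq:cond} we have $1/\Lambda_\mu<2w$, so the nuclei do not affect the first divergent moment. The resolution multiplies each moment by $\av{\xi^{-q}}$. Hence $\Lambda[\hat R]=\Lambda_\mu$ for every $f_p>0$, provided that $\Lambda[\xi]\le\Lambda_\mu$, as for a log-normal resolution.

The reference $W$ can also be taken from this sample. Jensen's inequality gives $R\preceq R\xi$, and for protons $P(R\xi\le t)\le\min\{1,P(\hat R\le t)/f_p\}$. If H2 holds with $R$, it therefore holds with $W$ distributed as the muon-poorest fraction $f_p$ of the reconstructed events. This choice is conservative, but it needs no unfolding and no event-by-event mass identification.

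\subsection{Limit on the neutral pion energy spectrum}
\label{sec:3.2}

In this section $F$ is the literal first collision. Let $n(x)$ be the mean number of neutral pions per collision with energy fraction at least $x$. We first show that muons cannot determine it.

\begin{proposition}\label{prop:pion}
Consider cascades in which the e.m.\ muon yield is a fixed multiple of the e.m.\ energy. In this class, the muon distribution implies no positive lower limit on $n(x)$ at any $x>0$. If~\eqref{eq:calib} holds and $x_L$ is the energy fraction of the hardest $\pi^0$, the values of $\Lambda_\pi=\Lambda[1-x_L]$ compatible with a given muon distribution are exactly
\begin{equation}
0\le\Lambda_\pi\le\Lambda_\mu/\beta .
\label{eq:pislope}
\end{equation}
\end{proposition}

\begin{proof}
Redistributing the e.m.\ energy of the first collision among neutral pions changes $\Nmu$ in no shower. Dividing it equally among $k\ge2$ pions gives $n(x)=0$ for $x>1/k$, and $\Lambda_\pi=0$.

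Energy conservation gives $1-x_L\ge z$, so $\Lambda_\pi\le\Lhad=\Lambda_\mu/\beta$. For $0<c\le1$, give one pion the fraction $1-z^c$ and divide the remainder $z^c-z$ equally among $\lceil1/c\rceil$ others. None of these is harder than the first, because $1-z^c\ge c(1-z)$. Then $\Lambda_\pi=\Lambda[z^c]=c\,\Lhad$.
\end{proof}

The model dependence seen in~\cite{ICRC,PRD21} thus cannot be removed by any choice of energy range. A calibration requires outside information on how the e.m.\ energy is divided. What muons do give is one-sided: by~\eqref{eq:pislope}, an inclusive spectrum that falls as $(1-x)^\nu$ must have $\nu\ge\beta/\Lambda_\mu-1$.

The one-sided statement extends from the slope to the absolute yield. This requires none of H1--H3, no superposition model, and no assumption about the shape of the tail.

\begin{theorem}\label{th:pion}
Let $x>\frac12$, and let $\bar m$ bound the mean hadronic multiplicity of the collisions with $x_L\ge x$. Assume the mean-yield law with $0\le\delta<\beta$, and an unbiased reconstruction of $\Nmu$. Then, for any composition with proton fraction $f_p>0$,
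\begin{equation}
n(x)\le\frac1{f_p}\,\inf_{t>h(x)}\frac{S_{\hat R}(t)}{t-h(x)},\qquad h(x)=\bar m^{1-\beta}(1-x)^\beta+\delta x .
\label{eq:limit}
\end{equation}
The bound can be attained.
\end{theorem}

\begin{proof}
A collision contains at most one particle with an energy fraction above $\frac12$. So $n(x)$ is the probability of the event $\mathcal A=\{x_L\ge x\}$. By~\eqref{eq:yield}, $\alpha\le m^{1-\beta}z^\beta+\delta(1-z)$. The right-hand side increases with $z$, because $m\ge1$ and $\delta<\beta$. On $\mathcal A$ we have $z\le1-x$. Since $m^{1-\beta}$ is concave, it follows that $\langle\hat R\,|\,\mathcal A\rangle=\av{\alpha\,|\,\mathcal A}\le h(x)$. Discarding the non-negative contribution of all other showers gives
\[
S_{\hat R}(t)\ge f_p\,n(x)\,\big\langle t-\hat R\,\big|\,\mathcal A\big\rangle\ge f_p\,n(x)\,[t-h(x)] .
\]
For equality, let the collisions in $\mathcal A$ consist of one $\pi^0$ at $x$ and $\bar m$ hadrons of equal energy, with no later fluctuations. Let all other showers lie above some $t>h(x)$.
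\end{proof}

The optimization over $t$ is the standard way of extracting a tail bound from a convex ordering~\cite{MN}. Suppose that the measured cumulative distribution is $G(t)\propto t^{1/\Lambda_\mu}$ up to $t=(1+\Lambda_\mu)h$. Then $S_{\hat R}(t)=t\,G(t)\,\Lambda_\mu/(1+\Lambda_\mu)$, and this value of $t$ gives
\begin{equation}
f_p\,n(x)\le G\big((1+\Lambda_\mu)\,h(x)\big)<e\,G\big(h(x)\big) .
\end{equation}
Counting muon-poor showers thus limits the forward $\pi^0$ yield directly.

The inputs are weak. Doubling $\bar m$ changes $h$ by at most 5\%, and only a lower limit on $f_p$ is needed. The mean of the whole sample may replace the proton mean in $\hat R$: nuclei produce more muons, so this only loosens the bound. The limit can lie far above the true yield, however, if most muon-poor showers start with several neutral pions.

\section{Conclusions}
\label{sec:4}

We have turned the link between muon-poor showers and the first interaction, previously observed in a few generators, into bounds that hold for a whole class of cascades. The muon distribution is enclosed between that of $\alpha$ and an explicit smearing of it, and both ends are attained. This constrains the normalization of the tail as well as its slope. With a limit on the leading share, the calibration is $\Lambda_\mu=\beta\Lhad$ in the limit, and Corollary~\ref{cor:window} bounds the mismatch between the slopes of $R$ and $\alpha$ in a finite range. Without such a limit, the calibration can fail by an arbitrary factor. For neutral pions, the muon distribution gives a sharp upper limit on the forward yield and no lower limit.

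These results have limitations. The two-sided bounds on the first interaction depend on H2 and, for the slopes, on H3. We have not checked particular choices of $W$ and $U$ against generators. The translation from $\alpha$ to energies relies on the mean-yield law, and at finite thresholds it involves the multiplicity through~\eqref{eq:yield}. The worst-case errors of 12--16\% in our example are not claimed to be smaller than the uncertainties estimated within current models~\cite{PRD21,Letter26}. Their advantage is that they remain valid when those models are wrong, as long as the stated hypotheses hold. H3 concerns forward production only, so it could be tested with event generators alone and constrained by proton-oxygen data from the LHC.

\begin{thebibliography}{99}

\bibitem{AugerFluct} Pierre Auger Collaboration, Phys.\ Rev.\ Lett.\ {\bf 126} (2021) 152002, arXiv:2102.07797.

\bibitem{PLB18} L.~Cazon, R.~Concei\c{c}\~ao and F.~Riehn, Phys.\ Lett.\ B {\bf 784} (2018) 68, arXiv:1803.05699.

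\bibitem{ICRC} L.~Cazon, R.~Concei\c{c}\~ao, M.~Martins and F.~Riehn, \emph{Probing the high energy spectrum of neutral pions in ultra-high energy proton-Air interactions}, Proc.\ 36th ICRC (2019), arXiv:1908.09668.

\bibitem{PRD21} L.~Cazon, R.~Concei\c{c}\~ao, M.~A.~Martins and F.~Riehn, Phys.\ Rev.\ D {\bf 103} (2021) 022001, arXiv:2006.11303.

\bibitem{PLB24} L.~Cazon, R.~Concei\c{c}\~ao, M.~A.~Martins and F.~Riehn, Phys.\ Lett.\ B {\bf 859} (2024) 139115, arXiv:2406.08620.

\bibitem{Letter26} L.~Cazon, R.~Concei\c{c}\~ao, M.~A.~Martins and F.~Riehn, \emph{Forward hadron production in proton-air collisions above LHC energies through the fluctuations of extensive air showers}, arXiv:2602.22105.

\bibitem{Auger26} Pierre Auger Collaboration, \emph{Proton-air interaction properties at $\sqrt s\simeq100$ TeV from shower-depth measurements with the Pierre Auger Observatory and their connection to the Muon Puzzle}, arXiv:2607.22323.

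\bibitem{SS} M.~Shaked and J.~G.~Shanthikumar, \emph{Stochastic Orders}, Springer (2007).

\bibitem{MP} A.~W.~Marshall and F.~Proschan, J.\ Math.\ Anal.\ Appl.\ {\bf 12} (1965) 87.

\bibitem{Bennett} G.~Bennett, J.\ Amer.\ Statist.\ Assoc.\ {\bf 57} (1962) 33.

\bibitem{Liu} Q.~Liu, Stochastic Process.\ Appl.\ {\bf 95} (2001) 83.

\bibitem{MeiLiu} J.~Mei and Q.~Liu, \emph{Support, absolute continuity and harmonic moments of fixed points of the multivariate smoothing transform}, arXiv:2412.21173.

\bibitem{Matthews} J.~Matthews, Astropart.\ Phys.\ {\bf 22} (2005) 387.

\bibitem{MN} I.~Meilijson and A.~N\'adas, J.\ Appl.\ Probab.\ {\bf 16} (1979) 671.

\end{thebibliography}

\end{document}
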